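\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\susp}{susp}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Shelling Proof for Cut Complexes of Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue proved that every chordal graph has a shellable $3$-cut complex, and that this fails for the $k$-cut complex when $k\ge4$. We give a short direct proof, using only the existence of a simplicial vertex. The argument also characterizes the graphs whose $3$-cut complex is vertex decomposable. We then give short proofs of their theorems on disjoint unions, wedges, generalized wedges, cycles, triangle-free graphs and prisms.
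\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the cut complexes of Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue \cite{Cut}. The $k$-cut complex $\Delta_k(G)$ of a graph $G$ has one facet for each set of $k$ vertices inducing a disconnected subgraph, namely the complement of that set. The subject grew out of Fr\"oberg's description \cite{Froberg} of the quadratic square-free monomial ideals with a linear resolution, which Eagon and Reiner put in the following combinatorial form.

\begin{theorem}[{\cite[Proposition~8]{ER}}]\label{thm:ER}
For a graph $G$, chordality of $G$, shellability of $\Delta_2(G)$ and vertex decomposability of $\Delta_2(G)$ are equivalent.
\end{theorem}

Among the many results of \cite{Cut}, we regard as the main one the following, which determines how far the implication from chordality to shellability extends.

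\begin{theorem}[{\cite[Corollary~5.3, Proposition~4.22]{Cut}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every chordal graph $G$ has a shellable $3$-cut complex $\Delta_3(G)$.
\item For every $k\ge4$, some chordal graph on $k+2$ vertices has a nonshellable $k$-cut complex, while all its proper induced subgraphs have shellable $k$-cut complexes.
\end{enumerate}
\end{theorem}

The only earlier proof of Part (1) that we know is the original one, which has four stages. Induced subgraphs are identified with links, which inherit shellability. Disjoint unions are treated next, using the shellability of joins and skeleta. That result starts a shelling, with four classes of facets, for a ``generalized wedge'' of two graphs. Finally, the generalized wedge theorem is applied to a minimal counterexample, separated at the neighborhood of a simplicial vertex.

Our proof needs none of these intermediate results. It rests on one observation: the disconnected triples through a vertex $v$ are shelled by lexicographic order, provided the non-neighbors of $v$ are numbered first. When $v$ is simplicial, the other triples can follow by induction. Two exchanges have to be checked, and each produces a triple with an isolated vertex.

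Induction on a simplicial vertex is a standard device. Woodroofe \cite{Woodroofe} uses it for independence complexes, and the closest precedent is \cite[Theorem~4.12]{Total}, on the vertex decomposability of \emph{total} cut complexes of chordal graphs. Shedding vertices are applied to cut complexes of $2\times n$ grids in \cite{CHRS}. One of our two exchanges (Case~2 below) is a streamlined form of the last step in the proof of \cite[Theorem~5.1]{Cut}. Other work on $3$-cut complexes treats particular families, including grids \cite{CutII,Hex} and powers of cycles \cite{CSV,CS}.

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:three} proves Theorem~\ref{thm:main} and then determines exactly when $\Delta_3(G)$ is vertex decomposable, a result that appears to be new. Sections~\ref{sec:constructive} and~\ref{sec:families} are not needed for Theorem~\ref{thm:main}. The former recovers in full the gluing theorems that our proof bypasses, and the latter shortens three other long proofs in \cite{Cut}. Table~\ref{tab:summary} is a guide to the results.

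\begin{table}[htbp]
\caption{Results and methods}\label{tab:summary}
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
Graphs & In \cite{Cut} & Here & Method \\ \hline\hline
Chordal & Cor.~5.3, Prop.~4.22 & Theorem~\ref{thm:main} & Delete a simplicial vertex\\ \hline
$\Delta_3$ vertex decomposable & & Theorem~\ref{thm:vd} & The same two exchanges\\ \hline
Unions and wedges & Thms.~4.8, 4.20, 5.1 & Theorem~\ref{thm:glue} & One shelling for all three\\ \hline
Cycles & Thm.~7.11 & Theorem~\ref{thm:cycle} & Lexicographic order\\ \hline
Connected, triangle-free & Thm.~6.4 & Theorem~\ref{thm:tf} & Link and deletion\\ \hline
Prism $K_n\times K_2$ & Thm.~7.18 & Theorem~\ref{thm:prism} & Collapse onto a join\\ \hline
\end{tabular}
\end{table}

\section{Definitions}\label{sec:defs}

Throughout, $G=(V,E)$ is a finite simple graph, $G[W]$ is the subgraph induced on $W$, and $N(v)$ is the set of neighbors of $v$. We call $W$ \emph{disconnected} when $G[W]$ is. We abbreviate $T\cup\{x\}$ to $T+x$ and $T\setminus\{y\}$ to $T-y$. For subsets $R,T$ of equal size in a linearly ordered set, $R$ precedes $T$ \emph{lexicographically} if the least element of their symmetric difference is in $R$.

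\begin{df}[\cite{Cut}]
For $k\ge2$, let $D_k(G)$ be the family of disconnected $k$-subsets of $V$. The \emph{$k$-cut complex} $\Delta_k(G)$ has facets $V\setminus T$, for $T\in D_k(G)$.
\end{df}

\begin{df}[{\cite[Section~11]{Bjorner}}]
A \emph{shelling} of a pure simplicial complex is an ordering of its facets with the following property: whenever $F'$ precedes $F$, there are a vertex $x\in F\setminus F'$ and a facet $F''$ preceding $F$ with $F''\cap F=F-x$. A complex that has a shelling is \emph{shellable}. This includes the void complex, which has no faces.
\end{df}

Taking complements, an ordering of $D_k(G)$ gives a shelling of $\Delta_k(G)$ exactly when
\begin{equation}\label{eq:shell}
\text{if $R$ precedes $T$, then some $T-y+x\in D_k(G)$, with $x\in R\setminus T$ and $y\in T$, precedes $T$.}
\end{equation}
We call such an ordering a shelling of $D_k(G)$, and we call $T-y+x$ a \emph{witness} for $R$ and $T$. If $|R\setminus T|=1$, then $R$ itself is a witness.

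\begin{df}
A graph is \emph{chordal} if all its induced cycles are triangles. A vertex $v$ is \emph{simplicial} if $N(v)$ is a clique.
\end{df}

The proof of Theorem~\ref{thm:main} uses just one outside fact.

\begin{theorem}[Dirac \cite{Dirac}]
Every nonempty chordal graph has a simplicial vertex.
\end{theorem}

\section{The case $k=3$}\label{sec:three}

\subsection{Chordal Graphs}\label{sec:chordal}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part (1)]
We use induction on $|V|$, the empty graph being trivial. Choose a simplicial vertex $v$, and order $V-v$ with the non-neighbors of $v$ first. List the disconnected triples containing $v$, in lexicographic order of their other two vertices. Follow them by a shelling of $D_3(G-v)$, which exists because $G-v$ is chordal. To check \eqref{eq:shell}, let $R$ precede $T$.

\smallskip
\noindent\textbf{Case 1:} $v\notin R$. Then $v\notin T$, and the shelling of $D_3(G-v)$ provides a witness.

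\smallskip
\noindent\textbf{Case 2:} $v\in R\setminus T$. Since $T$ is disconnected, it has a vertex $a$ outside the clique $N(v)$, and a vertex $b\ne a$ not adjacent to $a$. Then $a$ is isolated in $\{v,a,b\}$, so this triple is a witness.

\smallskip
\noindent\textbf{Case 3:} $v\in R\cap T$. Write $T=\{v,a,b\}$ and $R=\{v,c,d\}$ with $a<b$ and $c<d$. If $R$ and $T$ share a second vertex, then $R$ is a witness. Otherwise $c<a$. One of $a,b$ is a non-neighbor of $v$, and non-neighbors come first, so both $c$ and $a$ are non-neighbors. Then $v$ is isolated in $\{v,c,a\}$, so this triple is a witness.
\end{proof}

\begin{ex}
For the path with consecutive vertices $1,2,3,4,5$, take $v=1$ with the order $3,4,5,2$, and then $v=2$ with the order $4,5,3$. The triples are listed as $134,135,145,124,125,245,235$. Their complements $25,24,23,35,34,13,14$ form a shelling of the $3$-cut complex.
\end{ex}

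\subsection{Minimal nonshellable graphs for $k\ge4$}

The following graph is obtained from the example for $k=4$ in \cite[Proposition~4.22]{Cut} by enlarging its clique.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part (2)]
To a clique on $\{1,\dots,k\}$ add vertices $p$ and $q$ with $N(p)=\{1,2\}$ and $N(q)=\{3,4\}$. Both new vertices are simplicial, so the graph is chordal. Deleting two vertices leaves a nonempty part of the clique, and hence disconnects the graph exactly when the deleted pair is $N(p)$ or $N(q)$. The $k$-cut complex therefore consists of two disjoint edges and is not shellable. In a proper induced subgraph, distinct $k$-sets $R,T$ satisfy $|R\setminus T|=1$, so every ordering satisfies \eqref{eq:shell}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Vertex decomposability}

The argument in Section~\ref{sec:chordal} used only the following property of $v$.

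\begin{df}
A vertex $v$ is \emph{removable} if $N(v)$ contains no disconnected triple.
\end{df}

For a vertex $v$ of a complex $\Delta$, put $\del_\Delta v=\{\sigma\in\Delta:v\notin\sigma\}$ and $\lk_\Delta v=\{\sigma\in\del_\Delta v:\sigma+v\in\Delta\}$. A pure complex $\Delta$ is \emph{vertex decomposable} \cite{PB} if it has at most one facet, or if it has a vertex $v$ such that $\lk_\Delta v$ and $\del_\Delta v$ are vertex decomposable and every facet of $\del_\Delta v$ is a facet of $\Delta$.

Again we pass to complements. The \emph{complex of} a family $\cD$ of $k$-subsets of $V$ has their complements as facets, and we call $\cD$ vertex decomposable when this complex is. On the ground set $V-v$, put
\[\cD\setminus v=\{T\in\cD:v\notin T\},\qquad \cD/v=\{T-v:v\in T\in\cD\}.\]
The complex of $\cD\setminus v$ is the link of $v$, and the complex of $\cD/v$ is generated by the facets avoiding $v$. Hence $\cD$ is vertex decomposable if and only if $|\cD|\le1$, or for some $v\in V$ both of these families are vertex decomposable and
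\begin{equation}\label{eq:shed}
\text{every member of $\cD\setminus v$ contains a member of $\cD/v$.}
\end{equation}
(An element $v$ lying in no facet may be allowed here, since then $\cD$ and $\cD/v$ have the same complex.) In the language of ideals, this is the vertex splitting of Moradi and Khosh-Ahang \cite{MK}. By induction, every family of singletons is vertex decomposable, since $\cD/v=\{\emptyset\}$ when $\{v\}\in\cD$.

\begin{theorem}\label{thm:vd}
The complex $\Delta_3(G)$ is vertex decomposable if and only if $G$ can be reduced to the empty graph by repeatedly deleting a vertex that is removable in the current graph. In particular, $\Delta_3(G)$ is vertex decomposable for every chordal graph $G$.
\end{theorem}

\begin{proof}
Let $\cD=D_3(G)$ and $v\in V$, so that $\cD\setminus v=D_3(G-v)$. Condition \eqref{eq:shed} holds exactly when $v$ is removable. Indeed, a triple $T\in\cD\setminus v$ not contained in $N(v)$ contains a member of $\cD/v$ by the argument of Case~2, while a triple contained in $N(v)$ contains none.

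Next, $\cP=\cD/v$ is always vertex decomposable. If $M$ is the set of non-neighbors of $v$ in $V-v$, then $\cP$ contains all pairs in $M$, and all its members meet $M$. Any family of pairs with these two properties is vertex decomposable, by induction on $|M|$. If $M$ is empty, so is $\cP$. Otherwise take $u\in M$. Then $\cP/u$ is a family of singletons, and $\cP\setminus u$ has the two properties with respect to $M-u$. Each member of $\cP\setminus u$ contains some $a\in M-u$, and $\{a\}\in\cP/u$, as \eqref{eq:shed} requires.

Thus, when $|\cD|\ge2$, the complex $\Delta_3(G)$ is vertex decomposable if and only if $\Delta_3(G-v)$ is so for some removable $v$. When $|\cD|\le1$ and $G$ is nonempty, both statements are true: take $v$ in the disconnected triple if there is one, and arbitrarily otherwise. Induction on $|V|$ finishes the proof.
\end{proof}

\begin{ex}\label{ex:vd}
A vertex of degree at most two is removable. Hence the $3$-cut complexes of rectangular and hexagonal grids, known to be shellable \cite{CutII,Hex}, are vertex decomposable. In contrast, consider the squared cycle on $\mathbb{Z}_n$, $n\ge9$, where $N(v)=\{v\pm1,v\pm2\}$. No vertex is removable, because $\{v-2,v+1,v+2\}$ is disconnected. Its $3$-cut complex is therefore not vertex decomposable, although it is shellable by the main result of \cite{CSV}.
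\end{ex}

\section{Constructive Theorems}\label{sec:constructive}

The next statement contains the disjoint union theorem ($S=\emptyset$), the wedge theorem ($|S|=1$) and the generalized wedge theorem ($k=3$) of \cite{Cut}. We use the four classes from the proof of \cite[Theorem~5.1]{Cut}, which turn out to serve for all three results.

\begin{theorem}[{\cite[Theorems~4.8, 4.20, 5.1]{Cut}}]\label{thm:glue}
Let $k\ge2$, and let $V=A\sqcup S\sqcup B$ with no edge between $A$ and $B$. Assume either that $|S|\le1$, or that $k=3$ and $S$ contains no disconnected triple. Then $\Delta_k(G)$ is shellable exactly when both $\Delta_k(G[A\cup S])$ and $\Delta_k(G[B\cup S])$ are.
\end{theorem}

\begin{proof}
A witness for $R$ and $T$ lies in $R\cup T$, so a shelling of $D_k(G)$ restricts to a shelling for every induced subgraph.

For the converse, call a set \emph{crossing} if it meets both $A$ and $B$. Under either assumption, a crossing $k$-set has at most one vertex in $S$, and no disconnected $k$-set lies in $S$. So the following list contains each member of $D_k(G)$ once.
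\begin{itemize}
\item[] Type 1: the crossing $k$-sets avoiding $S$, all of which are disconnected, in lexicographic order.
\item[] Type 2: the disconnected crossing $k$-sets meeting $S$, in any order.
\item[] Type 3: a shelling of $D_k(G[A\cup S])$.
\item[] Type 4: a shelling of $D_k(G[B\cup S])$.
\end{itemize}
Let $R$ precede $T$. We may assume $|R\setminus T|\ge2$.

If $T$ has Type 1, then $x=\min(R\setminus T)$ is smaller than every $y\in T\setminus R$. The set $T-y+x$ is crossing unless $y$ is the only vertex of $T$ on the side opposite to $x$. This excludes at most one $y$, and any other gives a witness.

If $T$ has Type 2, then $R$ is crossing, so some $x\in R\setminus T$ lies outside $S$. Replacing the vertex of $T\cap S$ by $x$ gives a witness of Type 1.

Let $T$ have Type 3. If $R$ does too, the given shelling provides a witness. Otherwise $R$ contains some $x\in B$. Under the first assumption, choose $y\in T$ with $T-y\subseteq A$; then $T-y+x$ is a witness of Type 1. Under the second, choose $a\in T\cap A$ and $b\in T-a$ not adjacent to $a$; then $\{x,a,b\}$ is crossing and has $a$ isolated, so it is a witness. For Type 4, interchange $A$ and $B$.
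\end{proof}

\section{Families of graphs}\label{sec:families}

\subsection{Cycle Graphs}

Miyata's proof of the next theorem orders the facets lexicographically. We order their complements lexicographically instead, which leaves only one exceptional set.

\begin{theorem}[Miyata {\cite[Theorem~7.11]{Cut}}]\label{thm:cycle}
The complex $\Delta_k(C_n)$ is shellable for $3\le k\le n-1$.
\end{theorem}

\begin{proof}
The complex is void for $k=n-1$, so let $k\le n-2$. Number the vertices $1,\dots,n$ around the cycle and order $D_k(C_n)$ lexicographically. Let $R$ precede $T$, with $|R\setminus T|\ge2$. Put $x=\min(R\setminus T)$ and $P=T+x$. If $P-y$ is disconnected for some $y\in P$ with $y>x$, it is a witness.

Suppose instead that all these sets $P-y$ are connected. There are at least two of them, since every element of $T\setminus R$ exceeds $x$. They overlap, so $P$ is connected. As $|P|<n$, it induces a path, and the elements of $P$ exceeding $x$ must be exactly its two endpoints. The least element of $P$ is thus interior. Both its neighbors on the cycle are larger, so it is $1$. Its neighbor $n$ is then an endpoint, which forces $P=\{n,1,\dots,k\}$ and $x=k-1$.

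A second element $x'$ of $R\setminus T$ lies outside $P$, so $k<x'<n$. The set $T-n+x'$ precedes $T$. It contains $1$ and $k$ but neither $k-1$ nor $n$, so it is disconnected, and is a witness.
\end{proof}

\subsection{Connected triangle-free graphs}

We use a standard consequence of the homotopy invariance of attaching maps \cite[Proposition~0.18]{Hatcher}: if the inclusion of $\lk_\Delta v$ in $\del_\Delta v$ is null-homotopic, then
\begin{equation}\label{eq:split}
\Delta\simeq\del_\Delta v\vee\susp(\lk_\Delta v).
\end{equation}
A wedge of no spheres means a point. The next theorem is proved in \cite{Cut} by discrete Morse theory. For an approach through Alexander duality when $n\ge6$, see \cite{Carnero}.

\begin{theorem}[{\cite[Theorem~6.4]{Cut}}]\label{thm:tf}
If $G$ is connected and triangle-free, with $n\ge3$ vertices and $e$ edges, then $\Delta_2(G)\simeq\bigvee_{e-n+1}\bbS^{n-4}$.
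\end{theorem}

\begin{proof}
For $n=3$ the graph is a path and the complex is a point. For $n\ge4$, let $v$ be a leaf of a spanning tree, and let $d\ge1$ be its degree in $G$. The link of $v$ is $\Delta_2(G-v)$, which by induction is homotopy equivalent to a wedge of $e-d-n+2$ spheres of dimension $n-5$.

Every triple contains a disconnected pair. Hence the deletion of $v$ is the boundary of the simplex on $V-v$ with the $d$ facets $V\setminus\{v,u\}$, $u\in N(v)$, removed. This is a deformation retract of an $(n-3)$-sphere with $d$ punctures, so it is homotopy equivalent to a wedge of $d-1$ spheres of dimension $n-4$. Every map to such a wedge from a wedge of $(n-5)$-spheres is null-homotopic (for $n=4$ the link is a point). Now apply \eqref{eq:split}.
\end{proof}

\subsection{Prism over a clique}

The prism $K_n\times K_2$ consists of cliques on the \emph{rows} $V^+=\{1^+,\dots,n^+\}$ and $V^-=\{1^-,\dots,n^-\}$, together with an edge on each \emph{column} $\{i^+,i^-\}$. The pairing below comes from the later stages of the Morse matching in \cite{Cut}. Used alone, it collapses the cut complex onto a join. Recall that if a face $\sigma$ lies in exactly one face $\tau$ with one more vertex, then removing $\sigma$ and $\tau$ is an \emph{elementary collapse}, which preserves the homotopy type \cite[Section~11]{Bjorner}.

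\begin{theorem}[{\cite[Theorem~7.18]{Cut}}]\label{thm:prism}
For $2\le k\le n$, we have $\Delta_k(K_n\times K_2)\simeq\bigvee_{\binom{n-1}{k-1}}\bbS^{2n-k-2}$.
\end{theorem}

\begin{proof}
A set is disconnected exactly when it meets both rows and contains no column. Thus $V\setminus X$ is a face exactly when $X$ meets both rows and at least $k$ columns. The faces with $|X\cap V^-|\ge k$ form a subcomplex $\Gamma$, the join of the boundary of the simplex on $V^+$ with the $(n-k-1)$-skeleton of the simplex on $V^-$. The first factor is $\bbS^{n-2}$, and the second is homotopy equivalent to a wedge of $\binom{n-1}{k-1}$ spheres of dimension $n-k-1$ (it is $\bbS^{-1}$ if $k=n$). So $\Gamma$ has the stated homotopy type, and it suffices to collapse onto it.

The other faces correspond to the sets $X$ that meet at least $k$ columns and satisfy $1\le|X\cap V^-|<k$; such a set automatically meets $V^+$. Let $i$ be least with $i^-\in X$. Adding or removing $i^+$ changes neither $X\cap V^-$ nor the columns met. These sets therefore fall into pairs $(X,X+i^+)$ with $i^+\notin X$. Remove the corresponding pairs of faces in order of increasing $|X\cap V^-|$, breaking ties by increasing $|X|$.

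Each removal is an elementary collapse. Indeed, a face with one more vertex than $V\setminus(X+i^+)$, and containing it, has complement $X+i^+-z$ for some $z$. If $z=i^+$, it is the partner face. If $z\in V^-$, its complement has fewer vertices in $V^-$, so it was removed earlier. Otherwise it belongs to the earlier pair $(X-z,X-z+i^+)$.
\end{proof}

\section{Conclusion and Further Directions}

Two exchanges at a simplicial vertex suffice to shell the $3$-cut complex of a chordal graph. With removable vertices in place of simplicial ones, they give an analogue for $k=3$ of the characterization of vertex decomposability in Theorem~\ref{thm:ER}. By Example~\ref{ex:vd}, shellability of $\Delta_3(G)$ is a strictly weaker property. The proof in Section~\ref{sec:chordal}, together with the first sentence of the proof of Theorem~\ref{thm:glue}, shows that deleting a removable vertex does not affect whether $\Delta_3(G)$ is shellable. It remains to decide which graphs without a removable vertex have a shellable $3$-cut complex.

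\end{document}
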